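\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\LB}{\mathfrak{b}}
\newcommand{\LN}{\mathfrak{n}}
\newcommand{\LT}{\mathfrak{t}}
\newcommand{\LTR}{\mathfrak{t}_{\mathbb{R}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\reg}{\mathrm{reg}}

\title{The Ginzburg-Kazhdan Conjecture via Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

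\begin{document}
\maketitle

\section{Introduction}
This paper gives a short and elementary proof of the following theorem of Gannon \cite{Gannon}, which settled a conjecture of Ginzburg and Kazhdan \cite[Conjecture 1.3.6]{GK}:

\begin{Theorem}\label{main}
The affinization $\overline{T^*(G/N)}$ is a variety with symplectic singularities. These singularities are conical if $G$ is semisimple.
\end{Theorem}

In this statement $G$ is any connected reductive group over $\C$, $N$ is a maximal unipotent subgroup, and $\overline{T^*(G/N)}$ is the spectrum of the ring of global functions on $T^*(G/N)$. The same computation also gives the second theorem of \cite{Gannon}:

\begin{Theorem}\label{second}
The singularities of $\overline{T^*(G/N)}$ are terminal and $\mathbb{Q}$-factorial. For $G$ semisimple and simply connected, its coordinate ring is a unique factorization domain.
\end{Theorem}

For the role of this variety in representation theory see \cite{GR}, \cite{GK}, and for its role in hyperk\"ahler geometry see \cite{DKS}, \cite{CM}.

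\subsection{Outline of Proof}
The difficulty in Theorem \ref{main} is to show that the symplectic form has no poles on a resolution. The earlier proofs known to us obtain this from a general extension theorem. Jia \cite{Jia}, for $G = \SL_n$, and Gannon \cite{Gannon}, in general, prove that the singular locus has codimension at least four and then apply Flenner's theorem \cite{Flenner}. Gannon's bound rests on the generators of the coordinate ring found in \cite{GR}, a stratification of $\overline{G/N}$, unique factorization, and a study of torus stabilizers. Fu and Liu \cite{FL} have a shorter proof, which applies to all quasi-affine horospherical spaces. They write the coordinate ring as a ring of invariants of the Cox ring of a weak Fano manifold. That Cox ring is finitely generated by the minimal model program \cite{BCHM} and is log terminal by \cite{GOST}, so it has rational singularities. They conclude with Boutot's theorem \cite{Boutot} and Namikawa's extension theorem \cite{NamExt}.

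We use none of these results. Instead we compute the polar part of the Liouville form $\theta$ along a prime divisor $E = \{z = 0\}$ in a resolution. Because $G/B$ is projective, this polar part is
\[ (\nu, \lambda)\,\frac{dz}{z}, \]
where $\nu$ is the moment map of the maximal torus and $\lambda$ is a cocharacter which is nonnegative on the dominant chamber. The Weyl group moves $\nu$ in the usual way, but it changes $\theta$ only by differentials of regular functions, so it does not change the residue. At any point of $E$ we can move the real part of $\nu$ into the dominant chamber, and we can also move it into the opposite chamber. The real part of the residue is therefore both nonnegative and nonpositive. The same holds for the imaginary part, so there is no pole.

This argument is the content of Section \ref{poles}. The Weyl group symmetries it needs come from a calculation with $2 \times 2$ matrices in Section \ref{ring}, where they also give finite generation and the conical grading. Thus the proof of Theorem \ref{main} assumes only textbook facts about reductive groups, normal varieties and proper morphisms. It requires no information about the singular locus, and it treats all $G$ at once.

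\subsection{Acknowledgments}
Several ingredients are borrowed. The automorphisms of Section \ref{reflections} are a coordinate form of the simple reflections in the quasi-classical Gelfand-Graev action of \cite[Section 5.5]{GR} and \cite{GK}; see \cite{Wang} for an explicit construction in type $A$. Finite generation is due to Ginzburg and Riche \cite[Section 3.6]{GR}, as is the idea of using this action to reduce it to dominant weights. The grading of Section \ref{grading}, its invariance under the Weyl group, and the class group computation in Theorem \ref{second} are from \cite{Gannon}; for $\SL_n$ the grading also appears in \cite{Jia}. The closest work to Section \ref{poles} is that of Kononenko \cite[Lemma 3.11]{Kononenko}, who computes the Liouville form of $T^*G$ over a discrete valuation ring and finds at most a logarithmic pole. There the computation serves to bound the fibers of a moment map on a variety already known to have symplectic singularities. Our contribution is the vanishing of the residues and the resulting proofs of extension and terminality.

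\section{Recollections on the Cotangent Bundle of $G/N$}
This section fixes notation, and everything in it is standard.

\subsection{Symplectic Singularities}
Following \cite{Beauville}, a normal variety $X$ has \textit{symplectic singularities} if $X^{\reg}$ carries a symplectic form $\omega$ whose pullback to any resolution of $X$ extends to a regular $2$-form. They are \textit{conical} if, in addition, $X$ is affine and has a $\Gm$-action for which $\omega$ has positive weight and $\cO(X)$ is spanned by the constants and by functions of positive weight.

\subsection{Root Notation}
Let $B = TN$ be a Borel subgroup with maximal torus $T$ and Weyl group $W$, and let $\LG, \LB, \LT, \LN$ be the Lie algebras of $G, B, T, N$. We view cocharacters of $T$ as elements of $\LTR := X_\bullet(T) \otimes \mathbb{R} \subseteq \LT$, and write $2\rho^\vee$ for the sum of the positive coroots. Fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\LG$ which is positive definite on $\LTR$. It identifies the closed dominant chamber $C \subseteq \LTR$ with the cone spanned by the dominant characters. For a dominant character $\chi$, let $V_\chi$ be the irreducible representation of highest weight $\chi$ and let $v_\chi$ be a highest weight vector.

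\subsection{The Liouville Form and Moment Maps}
Since $\LN^\perp = \LB$, we have
\[ M := T^*(G/N) = G \times^N \LB, \qquad [g, x] = [gn, \Ad_n^{-1}x] \quad (n \in N). \]
Set $R := \cO(M)$ and $X := \Spec(R) = \overline{T^*(G/N)}$. The variety $G/N$ is quasi-affine, hence so is $M$, and so $M$ is open in $X$. The torus acts freely on $M$ by $[g,x]t := [gt, \Ad_t^{-1}x]$. This gives a grading $R = \bigoplus_\chi R_\chi$, where $f \in R_\chi$ means $f(mt) = \chi(t)f(m)$. The moment maps
\[ \mu[g,x] := \Ad_g x \in \LG, \qquad \nu[g,x] := (x \bmod \LN) \in \LT \]
are $T$-invariant. Like every morphism from $M$ to a vector space, they extend to $X$.

The Liouville form $\theta$ on $M$ is the $1$-form whose pullback to $G \times \LB$ is $(x, g^{-1}dg)$, and the symplectic form is $\omega := d\theta$. For maps $g, u$ to $G$ and $x$ to $\LG$, the Leibniz rule reads
\begin{equation}\label{leibniz}
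\big(\Ad_u^{-1}x,\ (gu)^{-1}d(gu)\big) = (x,\ g^{-1}dg) + (x,\ du\,u^{-1}).
\end{equation}
Finally, we let $c \in \Gm$ act on $M$, and hence on $X$, by
\[ \delta_c[g,x] := [g, c^2x]\cdot (2\rho^\vee)(c). \]
Since $T$ preserves $\theta$, both $\theta$ and $\omega$ have weight two for this action.

\section{Ring of Functions on $T^*(G/N)$}\label{ring}
We construct the Weyl group symmetries in Section \ref{reflections}. In Section \ref{grading} we use them to reduce statements about $R$ to dominant weights.

\subsection{Gelfand-Graev Reflections}\label{reflections}

\begin{Proposition}\label{weyl}
There are automorphisms $\sigma_w$ of $X$, for $w \in W$, such that $\sigma_1$ is the identity and:
\begin{enumerate}
\item $\nu \circ \sigma_w = w\nu$, and $\sigma_w(mt) = \sigma_w(m)\,w(t)$ for $t \in T$;
\item $\sigma_w^*\theta = \theta + df_w$ for some $f_w \in R$;
\item $\sigma_w$ commutes with every $\delta_c$.
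\end{enumerate}
\end{Proposition}

\begin{proof}
The three properties are compatible with composition, and we do not assert any braid relations. So it is enough to treat the reflection $s$ in a simple root $\alpha$.

Let $\SL_2 \to G$ be a root homomorphism for $\alpha$, which we omit from the notation. Let $U$ be the unipotent radical of the minimal parabolic subgroup attached to $\alpha$. The Lie algebra of that parabolic is $\mathfrak{sl}_2 \oplus \ker(\alpha) \oplus \operatorname{Lie}(U)$. Its projection $x \mapsto \bar{x}$ to $\mathfrak{sl}_2$ is $\SL_2$-equivariant and $U$-invariant, and $\LB$ is the preimage of the upper triangular matrices. Let $e_1, e_2$ be the standard basis of $\C^2$. For $x \in \LB$ write
\[ \bar{x} = \begin{pmatrix} a/2 & b \\ 0 & -a/2 \end{pmatrix}, \qquad \eta(x) := (\bar{x} - a/2)e_2 = \begin{pmatrix} b \\ -a \end{pmatrix}. \]
The map $\eta$ is $U$-invariant. Since $(\bar{x} - a/2)e_1 = 0$, it also satisfies $\eta(\Ad_n^{-1}x) = n^{-1}\eta(x)$ for upper unitriangular $n \in \SL_2$. Such $n$ together with $U$ generate $N$. Hence the condition $\eta(x) \neq 0$ defines an open subset $M_\alpha \subseteq M$, whose complement has codimension two.

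For $[g,x] \in M_\alpha$, choose $u \in \SL_2$ with $ue_1 = \eta(x)$, and set
\[ \sigma_s[g,x] := [gu, x'], \qquad x' := \Ad_u^{-1}x. \]
As $\bar{x}\,\eta(x) = -\frac{a}{2}\eta(x)$, the matrix $u^{-1}\bar{x}u$ is upper triangular with first entry $-a/2$, so $x' \in \LB$. The choice of $u$ does not matter, since $u$ is unique up to right multiplication by an upper unitriangular matrix. Neither does the replacement of $(g,x)$ by $(gn, \Ad_n^{-1}x)$: for unitriangular $n$ we may replace $u$ by $n^{-1}u$, and for $n \in U$ we may keep $u$ and note that $u^{-1}nu \in U$. Locally $u$ can be chosen to depend regularly on $x$, so $\sigma_s$ is a morphism. Moreover,
\[ \eta(x') = u^{-1}(\bar{x} + a/2)ue_2 = u^{-1}\begin{pmatrix} a & b \\ 0 & 0\end{pmatrix}ue_2 = \det(u)\,u^{-1}e_1 = u^{-1}e_1. \]
So we may apply $\sigma_s$ a second time using $u^{-1}$, and $\sigma_s$ is an involution of $M_\alpha$. Since $\cO(M_\alpha) = R$ by Hartogs' lemma, it extends to an involution of $X$.

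It suffices to check (1)--(3) on the dense open set of points $[g,h]$ with $h \in \LT$ regular. There $a = \alpha(h)$ and $b = 0$, so we may take $u = \alpha^\vee(a)^{-1}\dot{s}$ with $\dot{s} = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0\end{smallmatrix}\right)$. Thus
\[ \sigma_s[g,h] = [\,g\,\alpha^\vee(\alpha(h))^{-1}\dot{s},\ sh\,]. \]
This formula gives (1). It also gives (3): scaling $h$ by $c^2$ multiplies $u$ on the right by $\alpha^\vee(c)^2$, and $2\alpha^\vee + s(2\rho^\vee) = 2\rho^\vee$. Finally, $(h, \alpha^\vee)$ is a constant multiple of $a$, so \eqref{leibniz} yields
\[ \sigma_s^*\theta - \theta = -(h, \alpha^\vee)\frac{da}{a} = -d(\nu, \alpha^\vee), \]
which is (2).
\end{proof}

\subsection{Finite Generation and Grading}\label{grading}

\begin{Proposition}\label{fg}
The algebra $R$ is finitely generated. If $G$ is semisimple, then $R$ is spanned by the constants and by functions of positive weight for $\delta$.
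\end{Proposition}

\begin{proof}
Let $R^+$ be the sum of the $R_\chi$ with $\chi$ dominant. Proposition \ref{weyl}(1) gives $\sigma_w^*R_\chi = R_{w^{-1}\chi}$, so $R = \sum_w \sigma_w^*R^+$. In view of Proposition \ref{weyl}(3), it suffices to prove both claims for $R^+$.

Choose generators $\chi_1, \dots, \chi_l$ of the monoid of dominant characters, and put $L := \bigoplus_i \C v_{\chi_i} \subseteq V := \bigoplus_i V_{\chi_i}$. The variety $Z := G \times^B (\LB \oplus L)$ is closed in $G/B \times (\LG \oplus V)$, so it is proper over $\LG \oplus V$. Hence $\cO(Z)$ is a finite module over $\cO(\LG \oplus V)$, and so a finitely generated algebra. As $N$ acts trivially on $L$, we have
\[ \cO(Z) = (R \otimes \cO(L))^T = \bigoplus_{n_1, \dots, n_l \geq 0} R_{n_1\chi_1 + \dots + n_l\chi_l}\, z_1^{n_1}\cdots z_l^{n_l}, \]
where the $z_i$ are the coordinates on $L$. Setting every $z_i$ equal to $1$ maps $\cO(Z)$ onto $R^+$, which proves the first claim.

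An element of $R_\chi$ of degree $j \geq 0$ along the cotangent fibers has weight $2j + \langle \chi, 2\rho^\vee\rangle$. If $G$ is semisimple and $\chi$ is dominant, this is positive unless $j = 0$ and $\chi = 0$. In that case the element is a function on $G/B$, hence a constant.
\end{proof}

\begin{Corollary}\label{normal}
The scheme $X$ is a normal variety, $X \setminus M$ has codimension at least two, and $\omega$ extends to a symplectic form on $X^{\reg}$.
\end{Corollary}

\begin{proof}
The ring $R$ is a normal domain because $M$ is smooth and connected. If $X \setminus M$ contained a prime divisor $D$, then $\cO_X(D)$ would have a global section outside $R$, since $X$ is affine. That section would be regular on $M$, contradicting $R = \cO(M)$. Hence $\omega$ extends to a closed form on $X^{\reg}$. The zero locus of its top exterior power is a divisor which misses $M$, so it is empty.
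\end{proof}

\section{Residues of the Liouville Form}\label{poles}
The main step in the proof of Theorem \ref{main} is the following:

\begin{Theorem}\label{nopoles}
If $Y$ is a smooth variety and $p: Y \to X$ is a birational morphism, then the rational $1$-form $p^*\theta$ is regular on $Y$.
\end{Theorem}

Since $Y$ is smooth, it is enough to prove regularity at the generic point of each prime divisor $E \subseteq Y$. Fix $E$, let $\cO := \cO_{Y,E}$ be its local ring, let $z \in \cO$ be a uniformizer, and let $K := \C(Y)$. Elements of $M(K)$ are rational maps from $Y$ to $M$, and $M(\cO)$ consists of those which are defined at the generic point of $E$. In particular $p \in M(K)$.

\subsection{The Polar Part}
The next lemma is a form of the Iwasawa decomposition of $G(K)$.

\begin{Lemma}\label{polar}
We can write $p = q \cdot \lambda(z)$ with $q \in M(\cO)$ and $\lambda \in X_\bullet(T)$. Any such factorization satisfies:
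\begin{enumerate}
\item $p^*\theta = q^*\theta + (\nu \circ p, \lambda)\,dz/z$;
\item $(h, \lambda) \geq 0$ for all $h \in C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The quotient $M/T = G \times^B \LB$ is closed in $G/B \times \LG$, so $\mu: M/T \to \LG$ is proper. Since $\mu \circ p$ is regular on $Y$, the valuative criterion shows that the image of $p$ in $(M/T)(K)$ lies in $(M/T)(\cO)$. As $G \to G/B$ is Zariski locally trivial, this point is represented by some $k \in G(\cO)$ and $x \in \LB(\cO)$. Then $p = [k,x]t$ with $t \in T(K)$. Write $t = t_0\lambda(z)$ with $t_0 \in T(\cO)$, and take $q := [k,x]t_0$.

Now take any factorization $p = q\cdot\lambda(z)$, and write $q = [k,x]$ with $k \in G(\cO)$ and $x \in \LB(\cO)$. Statement (1) is \eqref{leibniz} with $u = \lambda(z)$, because $(x, \lambda) = (\nu \circ q, \lambda) = (\nu \circ p, \lambda)$. For (2), let $\chi$ be a dominant character. The morphism $M \to V_\chi$ given by $[g,x] \mapsto gv_\chi$ extends to $X$, so its composite with $p$ lies in $V_\chi \otimes \cO$. This composite is $z^{\langle \chi, \lambda\rangle}kv_\chi$. Applying $k^{-1}$ shows that $\langle\chi, \lambda\rangle \geq 0$, and such $\chi$ span the cone $C$.
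\end{proof}

\subsection{Vanishing of the Residue}

\begin{proof}[Proof of Theorem \ref{nopoles}]
For each $w \in W$, apply Lemma \ref{polar} to the birational morphism $\sigma_w \circ p$. This gives $q_w$ and $\lambda_w$, and we put $\lambda := \lambda_1$. By Proposition \ref{weyl}(1) and (2),
\[ p^*\theta = q_w^*\theta - d(f_w \circ p) + (w\nu \circ p, \lambda_w)\frac{dz}{z}. \]
The first two terms on the right are regular at the generic point of $E$. Therefore the restriction to $E$ of the regular function $(w\nu \circ p, \lambda_w)$ is the residue of $p^*\theta$, and in particular does not depend on $w$.

Let $y \in E$ be a closed point, and let $h \in \LTR$ be either the real or the imaginary part of $\nu(p(y)) \in \LT = \LTR \oplus i\LTR$. Since the $\lambda_w$ lie in $\LTR$, we obtain
\[ (h, \lambda) = (wh, \lambda_w) \quad \text{for all } w \in W. \]
Choosing $w$ with $wh \in C$ gives $(h, \lambda) \geq 0$ by Lemma \ref{polar}(2). Choosing $w$ with $wh \in -C$ gives $(h, \lambda) \leq 0$. Hence $(\nu \circ p, \lambda)$ vanishes on $E$, and $p^*\theta$ has no pole along $E$ by Lemma \ref{polar}(1).
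\end{proof}

\section{Proofs of Main Theorems}

\subsection{Conical Symplectic Singularities}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{normal}, $X$ is a normal variety and $\omega$ is a symplectic form on $X^{\reg}$. For any resolution $p: Y \to X$, the form $p^*\omega = d(p^*\theta)$ is regular by Theorem \ref{nopoles}. So $X$ has symplectic singularities. The form $\omega$ has weight two for $\delta$; equivalently, the Poisson bracket has degree $-2$. For semisimple $G$, this action is conical by Proposition \ref{fg}.
\end{proof}

\subsection{Terminality and $\mathbb{Q}$-Factoriality}

\begin{proof}[Proof of Theorem \ref{second}]
Both $M \to G/N$ and $G \to G/N$ are Zariski locally trivial bundles of affine spaces over a smooth variety. With Corollary \ref{normal}, this gives
\[ \operatorname{Cl}(X) \cong \Pic(M) \cong \Pic(G/N) \cong \Pic(G). \]
The group $\Pic(G)$ is finite, and it is trivial if $G$ is semisimple and simply connected \cite[Corollaries 18.23 and 18.24]{Milne}. So only terminality remains.

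Let $\dim X = 2r$, so that $\omega^r$ trivializes the canonical sheaf of $X$. Let $p: Y \to X$ be a resolution. We know that $p^*\omega^r$ is regular, and must show that it vanishes along every exceptional divisor. So let $E \subseteq Y$ be a prime divisor at whose general point $p^*\omega$ is nondegenerate, and write $p = q\cdot\lambda(z)$ as in Lemma \ref{polar}. It suffices to show that $\lambda = 0$. Indeed, $p = q$ then sends a general point of $E$ into $M$. Its differential there is injective because $p^*\omega$ is nondegenerate, so $E$ is not exceptional.

Suppose that $\lambda \neq 0$, and put $H := (\nu, \lambda)$. Shrink $Y$ so that $q$ is a morphism to $M$ and $E$ is smooth with equation $z$. By Theorem \ref{nopoles} and Lemma \ref{polar}(1), we have $H \circ q = H \circ p = zf$ with $f$ regular, and $p^*\omega = q^*\omega + df \wedge dz$. Hence $q^*\omega|_E = p^*\omega|_E$, and this form has rank $2r - 2$ at a general point of $E$.

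Consider the $T$-stable open set $M^\circ := \bigcap_w \sigma_w^{-1}(M) \subseteq M$, whose complement has codimension at least two by Corollary \ref{normal}. If $q(E)$ met $M^\circ$, then Lemma \ref{polar}(2) would apply to each factorization $\sigma_w \circ p = (\sigma_w \circ q)\cdot(w\lambda)(z)$. Then $\lambda$ would be nonnegative on every Weyl chamber, hence zero. So the closure $S$ of $q(E)T$ in $M$ misses $M^\circ$, and $\dim S \leq 2r - 2$.

The vector field $\xi$ generated by $\lambda$ is tangent to $S$, and is nowhere zero since $T$ acts freely on $M$. It preserves $\theta$ and satisfies $\theta(\xi) = H$, so $\iota_\xi\omega = -dH$. As $H$ vanishes on $S$, the field $\xi$ lies in the kernel of $\omega|_{S^{\reg}}$, whose rank is therefore less than $2r - 2$. But $S^{\reg}$ is $T$-stable and open in $S$, so $q$ maps a general point of $E$ into it. This contradicts the rank of $q^*\omega|_E$ found above.
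\end{proof}

\begin{Remark}
Namikawa \cite{NamNote} showed that a variety with symplectic singularities is terminal if and only if its singular locus has codimension at least four. The codimension bound on which \cite{Jia} and \cite{Gannon} are based can thus be recovered from Theorems \ref{main} and \ref{second}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, \textit{Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Boutot} J.-F. Boutot, \textit{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem{CM} P. Crooks and M. Mayrand, \textit{Universal hyperk\"ahler implosion and the cotangent bundle of the basic affine space}, arXiv:2612.46919.

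\bibitem{DKS} A. Dancer, F. Kirwan and A. Swann, \textit{Implosion for hyperk\"ahler manifolds}, Compos. Math. 149 (2013), 1592--1630.

\bibitem{Flenner} H. Flenner, \textit{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988), 317--326.

\bibitem{FL} B. Fu and J. Liu, \textit{The affine closure of cotangent bundles of horospherical spaces}, arXiv:2502.06383.

\bibitem{Gannon} T. Gannon, \textit{Proof of the Ginzburg-Kazhdan conjecture}, arXiv:2302.11160.

\bibitem{GK} V. Ginzburg and D. Kazhdan, \textit{Differential operators on $G/U$ and the Gelfand-Graev action}, Adv. Math. 403 (2022), arXiv:1804.05295.

\bibitem{GR} V. Ginzburg and S. Riche, \textit{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015), 493--575.

\bibitem{GOST} Y. Gongyo, S. Okawa, A. Sannai and S. Takagi, \textit{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015), 159--182.

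\bibitem{Jia} B. Jia, \textit{The affine closure of $T^*(\SL_n/U)$}, arXiv:2112.08649.

\bibitem{Kononenko} N. Kononenko, \textit{Affinizations of cotangent bundles of reductive group compactifications}, arXiv:2612.34489.

\bibitem{Milne} J. S. Milne, \textit{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem{NamExt} Y. Namikawa, \textit{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001), 123--147.

\bibitem{NamNote} Y. Namikawa, \textit{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem{Wang} X. Wang, \textit{A new Weyl group action related to the quasi-classical Gelfand-Graev action}, Selecta Math. (N.S.) 27 (2021).

\end{thebibliography}
\end{document}
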